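\documentclass[11pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newtheorem{game}{Game}
\newcommand{\vx}{\boldsymbol{x}}
\newcommand{\vy}{\boldsymbol{y}}
\newcommand{\vz}{\boldsymbol{z}}
\newcommand{\vm}{\boldsymbol{m}}
\newcommand{\vw}{\boldsymbol{w}}
\newcommand{\vq}{\boldsymbol{q}}
\newcommand{\vr}{\boldsymbol{r}}
\newcommand{\vd}{\boldsymbol{d}}
\newcommand{\vo}{\boldsymbol{0}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PoA}{\mathrm{PoA}}

\begin{document}

\title{Optimal Pricing for Inter-Session Network Coding with Strategic Users}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When selfish users share a butterfly network, the discriminatory pricing of Mohsenian-Rad \emph{et al.} has a \emph{Price-of-Anarchy} (PoA) of 25\% if the side links are free and 20\% if they are not. We determine the best PoA that pricing can give. The users still choose only their rates. Payments must be continuous, non-negative, convex in a user's own rate and zero for an idle user, and they must cover the network cost. For the butterfly network with linear link prices, the optimal guarantee is a constant $\rho^\ast\approx0.837$, defined by an explicit differential equation. It can be approached for all side link costs, even if users may withhold their remedy packets. We then treat \emph{arbitrary} networks with convex link prices that vanish at zero, where each code serves at most $k$ users. Any PoA below $2/(1+H_k)$ is achievable, where $H_k$ is the harmonic number; for pairwise coding this bound is 80\%. The optimal guarantee is $(c^\ast+o(1))/\ln k$, with $c^\ast=\min_{0<u<1}u^{-2}\ln\frac1{1-u}\approx2.455$. If the cost need not be covered, the PoA can be brought arbitrarily close to 1 in every such network, although 1 itself is in general impossible.
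\end{abstract}

\section{Introduction}

Network coding \cite{ahlswede} allows one packet on a link to serve several receivers. In \emph{inter-session} coding, the packet combines data from different users, so the benefit to each user depends on the rates that the others choose. If the users are selfish, much of the coding gain can be lost.

Mohsenian-Rad, Huang, Wong, Jaggi, and Schober \cite{source,journal} measured this loss in the butterfly network by the \emph{Price-of-Anarchy} (PoA), the worst ratio of equilibrium surplus to optimal surplus. For a scheme in which two users split the price of an encoded packet, they found a PoA of $1/4$ with free side links and $1/5$ with costly ones. Both are well below the value $2/3$ that Johari and Tsitsiklis \cite{jt} obtained for routing. Since these values are exact for that scheme, better ones require different prices. We therefore ask: (a) \emph{What is the best PoA of any pricing scheme under which the users choose only their rates?} (b) \emph{How does it depend on the network and on the number of sessions that are coded together?}

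The closest later work raises 20\% to 36\% by repeating the game and adding bargaining \cite{repeated}. Wang and Dai \cite{wang} report $4/9$ for average cost pricing, in a different model with a fixed capacity and restricted parameters. For routing, optimal payment rules are studied in \cite{sanghavi,chen}, and charging each user its \emph{incremental} cost is known to give efficient rates when the cost is differentiable \cite{moulin08,harks}. With coding, the cost is not differentiable, and incremental charges can fail both to be efficient and to cover the cost. For public goods and multicast, full efficiency is possible if the users send messages other than their own rates \cite{groves,sinha,heydaribeni}. No such messages are used here.

Our contributions are the following.
\begin{itemize}
\item \emph{Optimal PoA of the butterfly network}: Among the schemes that are admissible (Definition \ref{def:adm}) and cover the cost, the best guarantee is exactly $\rho^\ast\approx0.837$. The guarantee carries over to the game of \cite{source} in which users control their remedy packets.
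\item \emph{Arbitrary networks and convex prices}: If each code serves at most $k$ users, then any PoA below $2/(1+H_k)$ is achievable while covering the cost, where $H_k=\sum_{j=1}^k1/j$.
\item \emph{Sharp dependence on $k$}: The optimal guarantee is asymptotic to $c^\ast/\ln k$, with $c^\ast\approx2.455$.
\item \emph{Role of cost recovery}: If a deficit is allowed, the supremum of the PoA is 1 in every network.
\end{itemize}

Several of our tools come from elsewhere. The reduction to linear utilities follows \cite{jt,source}. The harmonic weights in Section \ref{sec:general} come from serial cost sharing \cite{moulin94} and from the potential of the Shapley value \cite{hart}. Our converse arguments adapt the inverse hazard rate calculation that Hartline and Roughgarden \cite{hartline} used for money burning. For that problem, Ezra \cite{ezra} obtains a tight harmonic bound by sampling the agents, and our scheme for large $k$ uses the same kind of sampling.

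Table \ref{tab} compares the results. Section \ref{sec:background} recalls the results of \cite{source}. Section \ref{sec:model} sets up the general game and treats pricing without cost recovery. Sections \ref{sec:butterfly} and \ref{sec:general} impose cost recovery, first in the butterfly network and then in arbitrary networks. Section \ref{sec:conclusion} concludes, and the Appendix contains the proofs.

\begin{table}[t]
\centering
\caption{PoA guarantees. The entries in the last two columns are approached within any $\epsilon>0$.}
\label{tab}
\begin{tabular}{|l|c|c|c|}
\hline
Setting & Earlier work & Cost covered & Deficit allowed\\ \hline\hline
Butterfly, free side links & $1/4$ \cite{source} & $\rho^\ast\approx0.837$, optimal & 1\\ \hline
Butterfly, costly side links & $1/5$ \cite{source}; $0.36$ if repeated \cite{repeated} & at least $\rho^\ast$ & 1\\ \hline
Any network, $k=2$ & -- & between $4/5$ and $\rho^\ast$ & 1\\ \hline
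Any network, $k\to\infty$ & -- & $(c^\ast+o(1))/\ln k$, optimal & 1\\ \hline
\end{tabular}
\end{table}

\section{Background: The Butterfly Network with Discriminatory Pricing}\label{sec:background}

In the butterfly network, users $\mathcal N=\{1,\dots,N\}$ send at rates $\vx=(x_1,\dots,x_N)$ over a bottleneck link with price $p(z)=az$ and cost $az^2/2$ at load $z$. The packets of users 1 and $N$ can be combined by XOR. Each of these two users has a side link, on which it sends the \emph{remedy} packets that the other's receiver needs for decoding. The remaining users only route. We write
\[
q=\textstyle\sum_{n=2}^{N-1}x_n,\qquad \bar x=\max(x_1,x_N),\qquad \underline x=\min(x_1,x_N).
\]

If the side links are free, the bottleneck load is $q+\bar x$. Under the scheme of \cite{source} with parameter $1/2$, a routing user pays $x_np(q+\bar x)$ and a coding user pays $(x_n-\underline x/2)p(q+\bar x)$.

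If the side links have linear prices with slopes $a_1,a_N>0$, the coding users in \cite{source} have more choices. User $n\in\{1,N\}$ marks a part $z_n\in[0,x_n]$ of its rate for coding, and sends remedy packets at a rate $v_n\ge0$, for which it is charged. User 1 receives the rate $x_1-z_1+\min(z_1,v_N)$, and symmetrically for user $N$. The bottleneck load is $\sum_nx_n-\min(z_1,z_N)$, and the side links cost $a_1v_1^2/2$ and $a_Nv_N^2/2$. We call this the \emph{remedy game}.

\begin{theorem}[{\cite[Theorems 8 and 11]{source}}]\label{thm:old}
Under discriminatory pricing, the worst-case efficiency over all $N$, all concave utilities and all price slopes is $1/4$ with free side links, and $1/5$ in the remedy game.
\end{theorem}

The first value comes from a failure to coordinate. Let many small routing users set the price, and let both coding users have a marginal utility equal to that price. Neither gains by starting to send, although together they value a coded packet at twice its price. If $k$ sessions can be coded together, the same example has efficiency tending to $1/k^2$.

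\section{Resource Allocation Game with General Codes and General Pricing}\label{sec:model}

\subsection{Problem Formulation}

Consider $N$ users and any finite set of links. Free links are left out of the description.

\begin{assumption}[Utilities]\label{as:u}
Each $U_n:\R_+\to\R_+$ is continuous, concave, and non-decreasing. Constant utilities are allowed.
\end{assumption}

\begin{assumption}[Links]\label{as:p}
Each link $\ell$ has a differentiable convex price $p_\ell$, with $p_\ell(0)=0$ and $p_\ell(z)>0$ for $z>0$. Its cost is $C_\ell(z)=\int_0^zp_\ell$. A load vector $\vq$ costs $C(\vq)=\sum_\ell C_\ell(q_\ell)$.
\end{assumption}

\begin{assumption}[Codes]\label{as:c}
There are finitely many \emph{codes}. Code $u$, run at intensity $w_u\ge0$, delivers the rates $w_u\vr_u$ and creates the link loads $w_u\vd_u$, where $\vr_u$ and $\vd_u$ are non-negative and non-zero. It \emph{serves} the users in the support of $\vr_u$. Each code serves at most $k$ users, and each user is served by some code.
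\end{assumption}

A path is a code that serves one user, and a superposition of butterflies \cite{traskov} has $k=2$. Codes may overlap in any way and need not be linear. The least cost of delivering $\vx$ is
\begin{equation}\label{eq:K}
K(\vx)=\min\Big\{C\Big(\sum_uw_u\vd_u\Big):\ \vw\ge\vo,\ \sum_uw_u\vr_u\ge\vx\Big\}.
\end{equation}

\begin{problem}[Surplus Maximization]\label{prob}
Maximize $\sum_nU_n(x_n)-K(\vx)$ over $\vx\in\R_+^N$.
\end{problem}

A pricing scheme may depend on the network, but not on the utilities. Throughout, $\vx_{-n}$ is the vector $\vx$ with its $n$th entry replaced by zero.

\begin{definition}\label{def:adm}
A scheme $\pi=(\pi_1,\dots,\pi_N)$ is \emph{admissible} if each payment $\pi_n:\R_+^N\to\R_+$ is continuous, is convex in $x_n$, and satisfies $\pi_n(\vx_{-n})=0$. It is \emph{cost-recovering} if $\sum_n\pi_n(\vx)\ge K(\vx)$ for all $\vx$.
\end{definition}

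The scheme of \cite{source} for free side links has both properties.

\begin{game}[Rate Selection under the Scheme $\pi$]\label{game}\mbox{}
\begin{itemize}
\item \emph{Players}: The users $n\in\mathcal N$.
\item \emph{Strategies}: A rate $x_n\ge0$ for user $n$.
\item \emph{Payoffs}: $U_n(x_n)-\pi_n(\vx)$.
\end{itemize}
\end{game}

\begin{definition}
$\PoA(\pi)$ is the largest $\rho\in[0,1]$ such that, for all utilities, every Nash equilibrium of Game \ref{game} attains at least $\rho$ times the optimal value of Problem \ref{prob}. It is 0 if there is no such $\rho$.
\end{definition}

\subsection{Nash Equilibria and Marginal Prices}

Call $F:\R_+^N\to\R_+$ \emph{regular} if it is continuous, convex, non-decreasing in each variable, and zero exactly at $\vo$. The following proposition lets us remove the kinks that coding creates in $K$.

\begin{proposition}\label{prop:smooth}
(a) The function $\sqrt{2C}$ is convex, and $L=\sqrt{2K}$ is regular.

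\noindent(b) For every regular $F$ and $\delta>0$, there is a regular $\tilde F$ with $F\le\tilde F\le(1+\delta)F$ that is continuously differentiable away from $\vo$, with bounded gradient near $\vo$.
\end{proposition}

Appendix \ref{app:smooth} gives the proof. Next, let the \emph{marginal price} $m_n(\vx)$ be the right derivative of $\pi_n$ in $x_n$, so that $\pi_n$ is the integral of $m_n$ in that variable from 0 to $x_n$. The PoA is governed by the inequality
\begin{equation}\label{eq:E}
\vm(\vx)\cdot\vx-K(\vx)\ \ge\ \rho\,\big(\vm(\vx)\cdot\vy-K(\vy)\big)\qquad\text{for all }\vx,\vy\in\R_+^N.
\end{equation}

\begin{proposition}\label{prop:E}
Let $0<\rho\le1$.

\noindent(a) If $\pi$ is admissible and $\PoA(\pi)\ge\rho$, then (\ref{eq:E}) holds.

\noindent(b) Suppose that $\vm:\R_+^N\to\R_+^N$ is continuous and satisfies (\ref{eq:E}), and that each $m_n$ is non-decreasing in $x_n$. Then the scheme with marginal prices $\vm$ is admissible, Game \ref{game} has a Nash equilibrium for all utilities, and the PoA is at least $\rho$.
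\end{proposition}

This is proved in Appendix \ref{app:E}. All our schemes for Game \ref{game} are built through part (b), so \emph{they always have a Nash equilibrium}.

\subsection{Price-of-Anarchy without Cost Recovery}

\begin{theorem}\label{thm:one}
(a) For every network and $\epsilon>0$, some admissible scheme has PoA at least $1-\epsilon$. The scheme can be chosen to be cost-recovering if
\begin{equation}\label{eq:incr}
\textstyle\sum_n\big(K(\vx)-K(\vx_{-n})\big)\ge K(\vx)\qquad\text{for all }\vx.
\end{equation}
(b) In the two-user butterfly network with free side links, no admissible scheme has PoA equal to 1.
\end{theorem}

Appendix \ref{app:one} contains the proof. Each user pays its increment of a smoothed cost. Small differences between the rates then decide how the price of a coded packet is split, much as differences between messages do in \cite{groves}. With coding, however, (\ref{eq:incr}) can fail badly. For the network in part (b), its left side is zero whenever $x_1=x_2$.

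\section{Optimal Cost-Recovering Pricing: The Butterfly Network}\label{sec:butterfly}

\subsection{Problem Formulation}

In this section the link prices are linear, as in \cite{source}. We rescale money so that $a=1$ and put $\alpha=a_1+a_N\ge0$. With $w$ denoting the coding rate, (\ref{eq:K}) becomes
\begin{equation}\label{eq:Ka}
K_\alpha(\vx)=\min_{0\le w\le\underline x}\ \tfrac12\Big(\sum_nx_n-w\Big)^2+\tfrac\alpha2w^2 .
\end{equation}
In particular, $K_0=(q+\bar x)^2/2$.

The optimal marginal prices come from a differential equation. Let $t_0\approx0.576$ be the root in $(0,1)$ of $\frac{1+t}{1-t}+2\ln(1-t)=2$; the left side is increasing. For $\rho\in(0,1)$, define continuous functions $f$ and $S$ on $[0,1]$ by
\begin{align}
f&=\frac{1-\rho}{2\rho(1-t)}, & S&=\frac1\rho &&\text{on }[0,t_0],\label{eq:init}\\
f'&=\frac{\rho Sf}{(1+t)\rho S-2t}, & S'&=\frac{2tf}{(1+t)\rho S-2t} &&\text{on }[t_0,1].\label{eq:ode}
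\end{align}

\subsection{Price-of-Anarchy}

\begin{theorem}\label{thm:main}
(a) There is exactly one $\rho^\ast\in(0,1)$ for which $\int_0^1f=\frac14$. It satisfies
\[
\tfrac45\le\rho^\ast\le\tfrac34+\tfrac3{16}\ln\tfrac53<0.846 .
\]
(b) For all $N\ge2$, $\alpha\ge0$ and $\epsilon>0$, the butterfly network has an admissible cost-recovering scheme with PoA at least $\rho^\ast-\epsilon$. If $\alpha\ge1$, it has one with PoA at least $1-\epsilon$.

\noindent(c) For all $N\ge2$ and $\alpha\ge0$, every admissible cost-recovering scheme has PoA at most $(1+\alpha)\rho^\ast$.
\end{theorem}

The proof is in Appendix \ref{app:main}. Thus $\rho^\ast$ is the optimal PoA with free side links, and it is also the optimal guarantee over all positive side link costs. Numerical integration gives $\rho^\ast\approx0.837$; no proof uses this value.

For two users and free side links, the scheme is a slight smoothing of the following rule. With $t=\underline x/\bar x$, the slower user faces the marginal price $\bar xf(t)$ and the faster user faces $\bar x(S(t)-f(t))$. These prices give efficiency exactly $\rho^\ast$ at every $t$, and the payments equal the cost exactly when $t\ge t_0$.

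\subsection{Users Who Control Their Remedy Packets}

In the remedy game of \cite{source}, nobody sends remedy packets at equilibrium. A surcharge corrects this. Let $w(\vx)$ be the unique minimizer in (\ref{eq:Ka}). Given an admissible scheme $\pi$, charge user 1
\begin{equation}\label{eq:sur}
\pi_1(\vx)+|z_1-\min(x_1,v_N)|+|v_1-w(\vx)|,
\end{equation}
charge user $N$ symmetrically, and charge each routing user $\pi_n(\vx)$. These payments are continuous and non-negative, and a user who sends nothing pays nothing.

\begin{theorem}\label{thm:remedy}
Under (\ref{eq:sur}), the Nash equilibria of the remedy game correspond one-to-one to those of Game \ref{game}, with the same received rates, payments, and cost. The optimal surplus is also the same. Hence the remedy game can be given a PoA of at least $\rho^\ast-\epsilon$ with the cost covered at every equilibrium, and of at least $1-\epsilon$ if a deficit is allowed.
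\end{theorem}

Appendix \ref{app:remedy} gives the proof. The converse in Theorem \ref{thm:main}(c) concerns Game \ref{game}. We do not claim it for arbitrary payments in the remedy game, where $z_n$ and $v_n$ could serve as extra messages.

\section{Optimal Cost-Recovering Pricing: Arbitrary Networks}\label{sec:general}

\subsection{A Layered Pricing Scheme}

We return to Assumptions \ref{as:u}--\ref{as:c}. Setting some, but not all, of the positive entries of $\vr_u$ to zero, while keeping $\vd_u$, gives another code. We add all such codes to the list, which does not change $K$. Let $\vq^j(\vw)$ be the load vector created by the codes that serve \emph{at least} $j$ users, and define
\begin{equation}\label{eq:Phi}
\Phi(\vx)=\min\Big\{\sum_{j=1}^k\frac1j\,C\big(\vq^j(\vw)\big):\ \vw\ge\vo,\ \sum_uw_u\vr_u\ge\vx\Big\}.
\end{equation}
Up to smoothing, user $n$ pays $\Phi(\vx)-\Phi(\vx_{-n})$. In the butterfly network with free side links, $\Phi=C(q+\bar x)+\frac12C(\underline x)$. As in \cite{source}, the slower coding user faces half a price, but the price is now evaluated at the \emph{coded} load $\underline x$.

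\begin{theorem}\label{thm:layer}
For every network and $\epsilon>0$, some admissible cost-recovering scheme satisfies
\[
\PoA(\pi)\ge\frac2{1+H_k}-\epsilon .
\]
\end{theorem}

Appendix \ref{app:layer} contains the proof. For pairwise coding the guarantee is $4/5-\epsilon$, whatever the topology and the number of users.

The condition $p_\ell(0)=0$ cannot be dropped. Suppose that $p(0)>0$ in the two-user butterfly network with free side links. Cost recovery forces $m_n(\vo)\ge p(0)$. Then $\vo$ is an equilibrium for $U_n(x_n)=p(0)x_n$, although the optimal surplus is positive.

\subsection{Price-of-Anarchy for Large Codes}

For a given network, take the supremum of the PoA over all admissible cost-recovering schemes. Let $\rho_k$ be the infimum of this quantity over all networks whose codes serve at most $k$ users. Theorems \ref{thm:main} and \ref{thm:layer} give $\rho_1=1$ and $4/5\le\rho_2\le\rho^\ast$. Define
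\begin{equation}\label{eq:c}
c^\ast=\min_{0<u<1}\frac1{u^2}\ln\frac1{1-u}\approx2.455 .
\end{equation}
The minimum is attained at $u^\ast\approx0.715$.

\begin{theorem}\label{thm:asym}
(a) For $k\ge3$, we have $\rho_k\le c^\ast/\ln(k+1)$.

\noindent(b) We have $\lim_{k\to\infty}\rho_k\ln k=c^\ast$.
\end{theorem}

The proof is in Appendix \ref{app:asym}. Part (a) uses a single link with a linear price, so this simplest network is asymptotically the worst. To pass from the constant 2 of Theorem \ref{thm:layer} to $c^\ast$, we charge Shapley values of an inflated cost, whose shape is tuned for each user from the rates of the others.

\section{Conclusion}\label{sec:conclusion}

The low efficiency of inter-session network coding with strategic users can be largely repaired by prices alone. In the butterfly network, the guarantees of 25\% and 20\% rise to about 83.7\% with the cost covered, and no admissible cost-recovering scheme guarantees more. In arbitrary networks the best guarantee decays like $c^\ast/\ln k$, and this decay is due entirely to cost recovery.

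We have not determined $\rho_k$ for a fixed $k\ge2$. In particular, we do not know whether $\rho_2=\rho^\ast$. Our schemes also use the whole rate vector, and their marginal prices change quickly near ties. Their distributed computation, and the convergence of rate updates under them, remain to be studied.

\appendix

\subsection{Proof of Proposition \ref{prop:smooth}}\label{app:smooth}

Part (a): Fix a link and $z>0$. The price lies above its tangent at $z$, and the tangent crosses zero in $[0,z]$ because $p_\ell(0)=0$. Comparing areas gives $C_\ell(z)\ge p_\ell(z)^2/(2p_\ell'(z))$, which is the inequality $(\sqrt{2C_\ell})''\ge0$. Thus $\sqrt{2C}$ is the Euclidean norm of a vector of non-negative convex functions, and is convex.

The minimum in (\ref{eq:K}) is attained since $\vd_u\ne\vo$. By partial minimization, (\ref{eq:K}) defines $L$ as a finite convex, hence continuous, function on $\R^N$. It is non-decreasing, and on $\R_+^N$ it vanishes only at $\vo$.

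Part (b): We use the smoothness of convex envelopes (cf.\ \cite{kirchheim}), with some care at the origin. Extend $F$ to $\R^N$ so that it is even in each variable. The extension is convex and tends to infinity. Let $\chi(t)=(1+\delta)t-\delta t/(1+t)$. This function is convex and increasing, and $t<\chi(t)<(1+\delta)t$ for $t>0$. A partition of unity gives a smooth $G$ on $\R^N\setminus\{\vo\}$ with
\[
\chi(F(\vz))\le G(\vz)\le\min\big\{(1+\delta)F(\vz),\ \chi(F(\vz))+1/\|\vz\|\big\}.
\]
Put $G(\vo)=0$, and average over sign changes to make $G$ even in each variable. Let $\tilde F$ be the largest convex function below $G$. Then $\chi(F)\le\tilde F\le(1+\delta)F$. Being convex and even in each variable, $\tilde F$ is regular on $\R_+^N$. A finite convex function is locally Lipschitz, and it is $C^1$ on any open set where it is differentiable. So it remains to prove differentiability at each $\vx\ne\vo$.

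Let $A$ be an affine function supporting $\tilde F$ at $\vx$. The convex function $J=(1+\delta)F-\delta-A$ satisfies $J(\vx)<0$ and $J\le G-A$, and $G-A-J\to0$ at infinity. If $J$ had an unbounded sublevel set, it would be non-increasing along some ray from $\vx$. Then $G-A$ would be negative far along the ray, which is impossible. Hence $J$ and $G-A$ grow at least linearly, and the set $\Gamma=\{G=A\}$ is compact.

Suppose that $\vx$ is not in the convex hull of $\Gamma$. Choose an affine $B$ with $B(\vx)>0$ and $B<0$ on $\Gamma$. By the linear growth, $A+\eta B\le G$ for small $\eta>0$, which contradicts $\tilde F(\vx)=A(\vx)$. So $\vx=\sum_i\theta_i\vz_i$ is a convex combination of points of $\Gamma$, and we may take $\theta_1>0$ and $\vz_1\ne\vo$. Then
\[
\tilde F(\vx+\theta_1\vz)\le\theta_1G(\vz_1+\vz)+\textstyle\sum_{i>1}\theta_iG(\vz_i),
\]
with equality at $\vz=\vo$. A convex function touched from above by a differentiable function is differentiable at the point of contact. \hfill$\blacksquare$

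We will use the following consequence of convexity and of $\tilde F(\vo)=0$:
\begin{equation}\label{eq:grad}
\nabla\tilde F(\vx)\cdot(\vx-\theta\vy)\ge\tilde F(\vx)-\theta\tilde F(\vy),\qquad\vx\ne\vo,\quad0\le\theta\le1 .
\end{equation}

\subsection{Proof of Proposition \ref{prop:E}}\label{app:E}

Part (a): Fix $\vx$ and give user $n$ the linear utility with slope $m_n(\vx)\ge0$. Since $\pi_n$ is convex in $x_n$, the vector $\vx$ is a Nash equilibrium. The definition of the PoA now gives (\ref{eq:E}).

Part (b): Admissibility is immediate. Restrict the rates to $[0,b]$. The payoffs are continuous and concave in each user's own rate, so this compact game has an equilibrium $\vx$ by Rosen's theorem \cite[Theorem 1]{rosen}. If $x_n>0$, the left derivative of $U_n$ at $x_n$ is at least $m_n(\vx)$. Using (\ref{eq:E}) with $\vy=\vo$, we get
\[
K(\vx)\le\vm(\vx)\cdot\vx\le\textstyle\sum_nU_n(x_n).
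\]
The left side grows at least quadratically because $L$ is regular, and the right side grows at most linearly. So $\vx$ is bounded independently of $b$. For large $b$ the restriction is inactive, and by concavity $\vx$ is an equilibrium of Game \ref{game}.

Now let $\vx$ be any equilibrium, and write $U(\vx)=\sum_nU_n(x_n)$ and $\vm=\vm(\vx)$. The first-order conditions give $U(\vy)\le U(\vx)+\vm\cdot(\vy-\vx)$ for all $\vy\ge\vo$. In particular, $U(\vx)-\vm\cdot\vx\ge U(\vo)\ge0$. Therefore
\[
U(\vx)-K(\vx)\ge\rho\big(U(\vx)-\vm\cdot\vx\big)+\rho\big(\vm\cdot\vy-K(\vy)\big)\ge\rho\big(U(\vy)-K(\vy)\big).
\]
\hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm:one}}\label{app:one}

Part (a): Take $\delta<1/(3N)$, let $\tilde L$ be given by Proposition \ref{prop:smooth}, and set
\[
\pi_n(\vx)=\tfrac\lambda2\big(\tilde L(\vx)^2-\tilde L(\vx_{-n})^2\big),\qquad\lambda=(1-3\delta N)^{-1}.
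\]
Then $\vm=\lambda\tilde L\nabla\tilde L$ is continuous and non-negative, and $m_n$ is non-decreasing in $x_n$. Let $\rho=1/(\lambda(1+\delta)^2)$. By (\ref{eq:grad}),
\[
\vm(\vx)\cdot(\vx-\rho\vy)\ge\lambda\tilde L(\vx)\big(\tilde L(\vx)-\rho\tilde L(\vy)\big)\ge\tfrac\lambda2\big(\tilde L(\vx)^2-\rho^2\tilde L(\vy)^2\big)\ge K(\vx)-\rho K(\vy).
\]
This is (\ref{eq:E}), and $\rho\to1$ as $\delta\to0$. If (\ref{eq:incr}) holds, then
\[
\textstyle\sum_n\pi_n(\vx)\ge\lambda\sum_n\big(K(\vx)-(1+3\delta)K(\vx_{-n})\big)\ge K(\vx).
\]

Part (b): Let $a=1$. With $\rho=1$, (\ref{eq:E}) says that $\vx$ maximizes $\vm(\vx)\cdot\vy-\max(y_1,y_2)^2/2$ over $\vy$. Hence $m_1(t,1)=t$ for $t>1$. The right derivative of a convex function is right-continuous, so $m_1(1,1)=1$. In the same way, $m_2(1,1)=1$. But for these slopes the maximizer is $(2,2)$, a contradiction. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

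\emph{Step 1: Identities.} Fix $\rho\in(0,1)$, and put $s=\rho S$, $g=S-f$ and $G(t)=\int_0^tf$. The denominator in (\ref{eq:ode}) equals $(1-t)s+2t(s-1)$. Along the solution, $f$ is positive and $s$ increases strictly from 1. So the denominator stays away from zero and $f'/f$ is bounded. The solution therefore exists up to $t=1$, and it depends continuously on $\rho$.

Let $D=g-1-tf+2G$. On $[0,t_0]$ we have $D=\frac{1-\rho}{2\rho}\big(2-\frac{1+t}{1-t}-2\ln(1-t)\big)\ge0$, with equality at $t_0$. By (\ref{eq:ode}), both $D$ and $2(1-t)f-2S+\rho S^2$ have zero derivative on $[t_0,1]$. Together with (\ref{eq:init}), this gives
\begin{equation}\label{eq:inv}
2(1-t)f=2S-1-\rho S^2\ \text{ on }[0,1],\qquad D=0\ \text{ on }[t_0,1].
\end{equation}
Define
\begin{equation}\label{eq:R}
R(t)=G(t)+t^2G(1)+t^2\int_t^1\frac{g(u)}{u^3}\,du .
\end{equation}
The derivative of $(R-\frac12)/t^2$ is $-D/t^3$, and $R(1)=2G(1)$. Hence $G(1)\ge\frac14$ implies $R\ge\frac12$ everywhere, and $G(1)=\frac14$ implies $R=\frac12$ on $[t_0,1]$.

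\emph{Step 2: Weights, and existence of a root.} For a bounded measurable $\omega\ge0$ on $[0,1]$, let
\[
A(t)=\int_t^1\omega+\int_0^1u^2\omega(u)\,du,\qquad B(t)=\frac1{t^3}\int_0^tu^2\omega(u)\,du,\qquad\kappa=\frac{A-B}{2(1-t)} .
\]
Fubini's theorem gives $\int_0^1R\omega=\int_0^1(Af+Bg)$. Suppose that $\kappa(t)>0$, and that two numbers $\hat f,\hat g$ with sum $\hat S$ satisfy
\begin{equation}\label{eq:conic}
2(1-t)\hat f\le2\hat S-1-\rho\hat S^2 .
\end{equation}
Then
\begin{equation}\label{eq:dual}
A\hat f+B\hat g\le\kappa\,(2\hat S-1-\rho\hat S^2)+B\hat S,
\end{equation}
with equality if (\ref{eq:conic}) is tight. The right side is largest at $\rho\hat S=1+B/(2\kappa)$, where it equals $(\kappa+B/2)^2/(\rho\kappa)-\kappa$.

Take $\omega=2t$, so that $A=\frac32-t^2$, $B=\frac t2$ and $\kappa=\frac{3+2t}4$. If $G(1)\ge\frac14$, then (\ref{eq:inv}) and (\ref{eq:dual}) give
\[
\frac12\le\int_0^1R\omega\le\frac9{4\rho}\int_0^1\frac{(1+t)^2}{3+2t}\,dt-1=\frac9{8\rho}\Big(1+\frac14\ln\frac53\Big)-1 ,
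\]
that is, $\rho\le\frac34+\frac3{16}\ln\frac53$. So $G(1)<\frac14$ for $\rho$ near 1, while $G(1)\ge G(t_0)\to\infty$ as $\rho\to0$. A root of $G(1)=\frac14$ therefore exists, and every root obeys the upper bound in part (a). From now on, $\rho^\ast$ is any root, and $f,g,S,s,G,R$ refer to it.

\emph{Step 3: The converse.} We first choose a weight for which $(f,g)$ is extremal in (\ref{eq:dual}). Let $\beta=(s-1)/(s-t)$. Then $\beta=0$ on $[0,t_0]$, $\beta(1)=1$, and $\beta'=((1-t)s'+s-1)/(s-t)^2\ge0$. Let $\hat A=1$ on $[0,t_0]$, and continue it by
\[
\hat A'=-\frac{(t^3\beta)'}{t^2+t^3\beta}\,\hat A\quad\text{on }[t_0,1].
\]
The weight $\omega=-\hat A'$ is bounded, non-negative, and supported on $[t_0,1]$. It satisfies $(t^3\beta\hat A)'=t^2\omega$, so $B=\beta\hat A$. Since $A(1)=B(1)=\hat A(1)$ and $A'=\hat A'$, we have $A=\hat A$. It follows that $\kappa=A/(2(s-t))>0$ and $1+B/(2\kappa)=\rho^\ast S$. Thus, for $\rho=\rho^\ast$, the maximum of the right side of (\ref{eq:dual}) is $Af+Bg$. By Step 1,
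\begin{equation}\label{eq:tight}
\int_0^1(Af+Bg)=\int_0^1R\omega=\frac12\int_0^1\omega .
\end{equation}

Suppose that an admissible cost-recovering scheme has PoA $(1+\alpha)\rho$ with $\rho>\rho^\ast$. Set the routing rates to zero, and regard $\vx=(x_1,x_N)$ as a point of $\R_+^2$. We have $K_0\le K_\alpha\le(1+\alpha)K_0$. Proposition \ref{prop:E}(a), with $y_1=y_N=(m_1+m_N)/(1+\alpha)$, yields
\begin{equation}\label{eq:two}
m_1x_1+m_Nx_N-\bar x^2/2\ge\rho\,(m_1+m_N)^2/2 .
\end{equation}
For $x_1\ne x_N$, let $t=\underline x/\bar x$, and write the marginal prices of the slower and the faster user as $\bar x\hat f$ and $\bar x\hat g$. Then (\ref{eq:two}) is (\ref{eq:conic}), and it forces $\frac12\le\hat S\le\frac2\rho$. Hence (\ref{eq:dual}) gives
\begin{equation}\label{eq:gap}
A\hat f+B\hat g\le Af+Bg-\kappa(\rho-\rho^\ast)/4 .
\end{equation}

For $\Lambda>1$, let $W(\vx)=\omega(t)\bar x^{-4}$ if $1\le\bar x\le\Lambda$, and $W(\vx)=0$ otherwise. Let $W_n(\vx)$ be the integral of $W$ in the variable of user $n$, from $x_n$ to $\infty$. Cost recovery and Fubini's theorem give
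\begin{equation}\label{eq:fub}
\int\frac{\bar x^2}2\,W\,d\vx\le\int(\pi_1+\pi_N)W\,d\vx=\int(m_1W_1+m_NW_N)\,d\vx .
\end{equation}
The last integrand vanishes for $\bar x>\Lambda$, and for $\bar x<1$ it is bounded independently of $\Lambda$. For $1\le\bar x\le\Lambda$, the faster and the slower user have, respectively,
\begin{align*}
W_n&\le\int_{\bar x}^\infty\omega(\underline x/z)z^{-4}dz=\bar x^{-3}B(t),\\
W_n&\le\int_{\underline x}^{\bar x}\omega(z/\bar x)\bar x^{-4}dz+\int_{\bar x}^\infty\omega(\bar x/z)z^{-4}dz=\bar x^{-3}A(t).
\end{align*}
On each side of the diagonal, $d\vx=\bar x\,d\bar x\,dt$. So (\ref{eq:tight}), (\ref{eq:gap}) and (\ref{eq:fub}) imply
\[
\ln\Lambda\int_0^1\omega\ \le\ \ln\Lambda\Big(\int_0^1\omega-\frac{\rho-\rho^\ast}2\int_0^1\kappa\Big)+O(1).
\]
This fails as $\Lambda\to\infty$, which proves part (c).

\emph{Step 4: Monotonicity.} The function $f$ is increasing, and $D(1)=0$ gives $g(1)=f(1)+\frac12$. We show that $g(t)/t$ is non-increasing, which also makes $g$ positive. On $[0,t_0]$ this holds because $g$ decreases and $g(t_0)=1-2G(t_0)+t_0f(t_0)>0$.

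On $[t_0,1]$, put $v=\rho^\ast S^2=sS$. By (\ref{eq:inv}),
\[
1-2G+2tf=(1+v)/2,\qquad g-tg'=(1+v)/2-t^2f'.
\]
Since $G\le\frac14$, the first identity gives $tf\le v/4$. As $2(1-t)f=2S-1-v$, we get $(1-t)/t\ge(4S-2-2v)/v$. Therefore
\[
t^2f'=\frac{s\,tf}{s(1-t)/t+2(s-1)}\le\frac{sv/4}{2-2/S}=\frac{v^2}{8(S-1)} .
\]
It remains to check that $v^2\le4(S-1)(1+v)$. If $v\ge\sqrt2$, then $2S\ge1+v$ shows that the right side is at least $2(v^2-1)\ge v^2$. If $v<\sqrt2$, then $1.18<1/\rho^\ast\le S\le v<\sqrt2$, and
\[
\frac{v^2}{1+v}\le(2-\sqrt2)\rho^\ast S^2\le\frac{S^2}2\le4(S-1).
\]
Here we used $\rho^\ast<0.846$ and $|S-4|\le2\sqrt2$.

\emph{Step 5: The scheme for $\alpha=0$.} Define $\boldsymbol\mu(x_1,x_N)=(\mu_1,\mu_N)$ by assigning $\bar xg(t)$ to the faster and $\bar xf(t)$ to the slower coding user. Break ties in a fixed way, and put $\boldsymbol\mu(0,0)=\vo$. By Step 4, $\mu_n$ is non-decreasing in $x_n$. Also $\mu_1+\mu_N=\bar xS\ge\bar x$, and by (\ref{eq:inv}),
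\begin{equation}\label{eq:mu}
\mu_1x_1+\mu_Nx_N=\bar x^2/2+\rho^\ast(\mu_1+\mu_N)^2/2 .
\end{equation}
At the rates $(1,t)$, the slower user pays $G(t)$ and the faster user pays $\int_0^ttf(z/t)dz+\int_t^1zg(t/z)dz$. The sum is $R(t)$, read as its limit $g(0)/2$ at $t=0$. By homogeneity, these marginal prices always collect $\bar x^2R(t)\ge\bar x^2/2$.

We now remove the jump on the diagonal and add the routing users. Fix $\eta\in(0,1)$, and let $\tilde{\boldsymbol\mu}$ be the average of $\boldsymbol\mu(\zeta x_1,x_N)$ over $\zeta\in[1,1+\eta]$. It is continuous by dominated convergence, and $\tilde\mu_n$ is non-decreasing in $x_n$. Put $\sigma=\tilde\mu_1+\tilde\mu_N\ge\bar x$. Let $\theta_1$ be the point of $[0,q]$ nearest to $q/2+(x_1-x_N)/\eta$, and let $\theta_N=q-\theta_1$. Set
\[
m_n=(1+\eta)(\tilde\mu_n+\theta_n)\ \text{ for }n\in\{1,N\},\qquad m_n=(1+\eta)(q+\sigma)\ \text{ otherwise}.
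\]
These marginal prices are continuous, non-negative, and non-decreasing in each user's own rate.

For fixed $\zeta$, the marginal prices $\boldsymbol\mu(\zeta x_1,x_N)$ collect at least $1/\zeta$ times what $\boldsymbol\mu$ collects at the point $(\zeta x_1,x_N)$. So, under $\vm$, the coding users pay at least $\bar x^2/2$. The routing users pay at least $\sum_{n=2}^{N-1}x_n(q+\sigma-x_n/2)\ge q\bar x+q^2/2$. The scheme is therefore cost-recovering.

By (\ref{eq:mu}) and Jensen's inequality, $(1+\eta)(\tilde\mu_1x_1+\tilde\mu_Nx_N)\ge(\bar x^2+\rho^\ast\sigma^2)/2$. Moreover, $\theta_1x_1+\theta_Nx_N\ge q(\bar x-\eta q/2)$, since $\theta_n>0$ only if $x_n\ge\bar x-\eta q/2$. Using $(1+\eta)(1-\eta/2)\ge1$, we obtain
\[
\vm\cdot\vx-K_0(\vx)\ge\rho^\ast\sigma^2/2+q\sigma+q^2/2\ge\rho^\ast(q+\sigma)^2/2 .
\]
On the other hand, $m_1+m_N=(1+\eta)(q+\sigma)$, so $\vm\cdot\vy-K_0(\vy)\le(1+\eta)^2(q+\sigma)^2/2$ for every $\vy$. Thus (\ref{eq:E}) holds with $\rho=\rho^\ast/(1+\eta)^2$, and Proposition \ref{prop:E}(b) applies.

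\emph{Step 6: The scheme for $\alpha>0$.} First let $\alpha\ge1$. By Theorem \ref{thm:one}(a), it suffices to verify (\ref{eq:incr}). Fix $x_1$ and $x_N$, and write $K_\alpha$ as a convex function $\hat K(q)$. By convexity, the increments of the routing users add up to at least $\hat K(q)-\hat K(0)$. The increments of the coding users add up to $2\hat K(q)-\frac12(q+x_1)^2-\frac12(q+x_N)^2$.

In (\ref{eq:Ka}) we have $x_1+x_N-w\ge\bar x$, so $\hat K(q)\ge\hat K(0)+q\bar x+q^2/2$. Since $\alpha\ge1$, we also have $\hat K(0)\ge(x_1^2+x_N^2)/2$. Hence
\[
2\hat K(q)-\hat K(0)\ge\tfrac12(x_1^2+x_N^2)+2q\bar x+q^2\ge\tfrac12(q+x_1)^2+\tfrac12(q+x_N)^2,
\]
and (\ref{eq:incr}) follows.

For $0\le\alpha\le1$, the minimum in (\ref{eq:Ka}) is at $w=\underline x$, so $K_\alpha=(1-\alpha)K_0+\alpha K_1$. Take the same convex combination of the schemes for $\alpha=0$ and $\alpha=1$. Cost recovery and (\ref{eq:E}) are linear in the pair $(\vm,K)$. Also, (\ref{eq:E}) remains true when $\rho$ is lowered, since its left side is non-negative (take $\vy=\vo$). This proves part (b).

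Finally, parts (b) and (c) show that every root $\rho^\ast$ equals the supremum of the PoA for $\alpha=0$. The root is therefore unique. It is at least $4/5$ by Theorem \ref{thm:layer}, whose proof does not use the present theorem. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm:remedy}}\label{app:remedy}

Fix $x_1$ and the strategies of the other users. By choosing $z_1=\min(x_1,v_N)$ and $v_1=w(\vx)$, user 1 receives $x_1$ and pays $\pi_1(\vx)$. With any other choice, it receives at most $x_1$ and pays strictly more. So its best responses are exactly the strategies that have no surcharge and whose rate $x_1$ is a best response in Game \ref{game}. The same holds for user $N$. Since $w(\vx)\le\underline x$, both surcharges vanish if and only if $z_1=z_N=v_1=v_N=w(\vx)$. In that case the rates $\vx$ are received at cost $K_\alpha(\vx)$. This gives the correspondence.

Now take any strategy profile, with received rates $\hat{\vx}$, and let $w=\min(z_1,z_N,v_1,v_N)$. Then $w\le\min(\hat x_1,\hat x_N)$ and $\sum_n\hat x_n-w\le\sum_nx_n-\min(z_1,z_N)$. So the profile costs at least $K_\alpha(\hat{\vx})$, and the two optimal surpluses agree. \hfill$\blacksquare$

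\subsection{Proof of Theorem \ref{thm:layer}}\label{app:layer}

The functions $X_j(\vw)=\sqrt{2C(\vq^j(\vw))}$ are convex. As in Proposition \ref{prop:smooth}(a), it follows that $F=\sqrt{2\Phi}$ is regular. Also $K\le\Phi\le H_kK$. For small $\delta$, let $\tilde\Phi=\tilde F^2/2$ and set
\[
\pi_n(\vx)=\lambda\big(\tilde\Phi(\vx)-\tilde\Phi(\vx_{-n})\big),\qquad\lambda=(1-3\delta NH_k)^{-1}.
\]
Then $\vm=\lambda\nabla\tilde\Phi$ is continuous and non-negative, and $m_n$ is non-decreasing in $x_n$. Fix $\vx$, and let $\vw$ attain (\ref{eq:Phi}).

\emph{Cost recovery.} Deleting user $n$ from every code gives a feasible solution for $\vx_{-n}$. It lowers $\vq^j$ by $\boldsymbol e^j_n$, the load of the codes that serve exactly $j$ users, including $n$. With $\vq^{k+1}=\vo$, we have
\[
\vo\le\boldsymbol e_n^j\le\vq^j-\vq^{j+1},\qquad\textstyle\sum_n\boldsymbol e_n^j=j(\vq^j-\vq^{j+1}).
\]
On each link, the function $z\mapsto C_\ell(q^j_\ell)-C_\ell(q^j_\ell-z)$ is concave and vanishes at 0, so it lies above its chord on $[0,q_\ell^j-q_\ell^{j+1}]$. Summing these chord inequalities gives
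\[
\sum_n\big(\Phi(\vx)-\Phi(\vx_{-n})\big)\ge\sum_j\frac1j\sum_n\big(C(\vq^j)-C(\vq^j-\boldsymbol e^j_n)\big)\ge\sum_j\big(C(\vq^j)-C(\vq^{j+1})\big).
\]
The last sum is $C(\vq^1)\ge K(\vx)$. Since $\Phi\le\tilde\Phi\le(1+3\delta)\Phi$, we get $\sum_n\pi_n\ge\lambda(K-3\delta N\Phi)\ge K$.

\emph{Efficiency.} Fix $0<\rho<2/(1+H_k)$. Given $\vy$, let $\vw'$ attain $K(\vy)$, and write $X_j=X_j(\vw)$ and $Y=L(\vy)$. Put $\theta=\sqrt\delta$. The intensities $(1-\theta)\vw+\theta\rho\vw'$ are feasible for $\vz=(1-\theta)\vx+\theta\rho\vy$. By convexity, and since $X_j(\vo)=0$ and $X_j(\vw')\le Y$,
\[
\Phi(\vz)\le\sum_j\frac1{2j}\big((1-\theta)X_j+\theta\rho Y\big)^2 .
\]
Convexity of $\tilde\Phi$ gives $\theta\,\vm(\vx)\cdot(\vx-\rho\vy)\ge\lambda(\tilde\Phi(\vx)-\tilde\Phi(\vz))$. Also $K(\vx)\le X_1^2/2$. So the left side of (\ref{eq:E}) minus its right side is at least
\[
\frac\lambda{2\theta}\sum_j\frac1j\Big(X_j^2-(1+\delta)^2\big((1-\theta)X_j+\theta\rho Y\big)^2\Big)-\frac{X_1^2}2+\frac{\rho Y^2}2 .
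\]
This is a quadratic form in $(X_1,\dots,X_k,Y)$ whose coefficients do not depend on $\vx$ or $\vy$. As $\delta\to0$, it converges to $\sum_j(X_j^2-\rho X_jY)/j-X_1^2/2+\rho Y^2/2$, which equals
\[
\frac12(X_1-\rho Y)^2+\sum_{j=2}^k\frac1j\Big(X_j-\frac{\rho Y}2\Big)^2+\frac\rho2\Big(1-\frac{\rho(1+H_k)}2\Big)Y^2 .
\]
The limit is positive definite. Hence (\ref{eq:E}) holds for small $\delta$, and Proposition \ref{prop:E}(b) completes the proof. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm:asym}}\label{app:asym}

Part (a): Let $k$ users share one link with $p(z)=z$, and let each receiver obtain the other $k-1$ flows over free side links. One XOR packet serves all users, so $K(\vx)=\bar x^2/2$, where now $\bar x=\max_nx_n$. Consider an admissible cost-recovering scheme with PoA $\rho>0$, and put $\sigma=\sum_nm_n(\vx)$. Taking $\vy=(\sigma,\dots,\sigma)$ in (\ref{eq:E}) gives
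\[
\sum_nm_n(\vx)(1-x_n)\le\sigma-\frac{\rho\sigma^2}2-\frac{\bar x^2}2\le\frac1{2\rho}-\frac{\bar x^2}2 .
\]
Draw the rates independently from $[0,1]$, with $\Pr(x_n>z)=(1-z)^\gamma$. By Fubini's theorem, $\mathbb E\,\pi_n=\mathbb E[m_n(\vx)(1-x_n)]/\gamma$. Cost recovery now gives $\gamma\,\mathbb E\,\bar x^2\le1/\rho-\mathbb E\,\bar x^2$, that is,
\[
\rho\le\frac1{(1+\gamma)\,\mathbb E\,\bar x^2}.
\]
Choose $\gamma=\ln(k+1)/\ln\frac1{1-u^\ast}$. For $k\ge3$ we have $\gamma\ge1$, because $u^\ast<3/4$. The variable $(1-\bar x)^\gamma$ is the minimum of $k$ independent uniform variables, so its mean is $1/(k+1)$. By Jensen's inequality, $\mathbb E\,\bar x\ge1-(k+1)^{-1/\gamma}=u^\ast$. Therefore $\rho\le1/(\gamma u^{\ast2})=c^\ast/\ln(k+1)$.

Part (b): Fix $2<b'<b<c^\ast$, and put $h=\ln k$ and $\rho=b'/h$. By part (a), it suffices to achieve PoA $\rho$ in every network once $k$ is large. The constants in $O(\cdot)$ below depend only on $b$ and $b'$, and in particular not on the network or on $N$.

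\emph{Step 1: An inflated cost.} Let $u_b>\frac12$ solve $u(1-u)=1/(2b)$. For a large constant $M$, define
\[
\phi(u)=\min\Big\{Mu,\ \frac1{2b(1-u)}\Big\}\ \text{ for }0\le u\le u_b,\qquad\phi(u)=u\ \text{ for }u\ge u_b .
\]
This function is continuous, its slopes lie in $[1/(2b),M]$, and $\phi(u)(1-u)\le1/(2b)$ for all $u\ge0$.

We claim that $\int_0^u\phi\ge u^2/2$. For $u\le1/(2b)$ this holds because $\phi(u)\ge u$ there. For $1/(2b)\le u\le u_b$, the truncation by $Mu$ removes an area of at most $1/M$. So (\ref{eq:c}) gives $\int_0^u\phi\ge c^\ast u^2/(2b)-1/M$, which is at least $u^2/2$ if $M$ is large. The inequality persists for $u\ge u_b$.

Put $\phi_T(z)=T\phi(z/T)$ for $T>0$, $\phi_0(z)=z$, and $\psi_T(z)=\int_0^z\phi_T$. Then
\begin{equation}\label{eq:phi}
\frac z{2b}\le\phi_T(z)\le Mz,\qquad\psi_T(z)\ge\frac{z^2}2,\qquad z\phi_T(z)\ge T\phi_T(z)-\frac{T^2}{2b}.
\end{equation}
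Since $\phi(u)-u\phi'(u)$ is bounded, we also have $|\phi_T(z)-\phi_{T'}(z)|=O(|T-T'|)$, uniformly in $z$.

\emph{Step 2: Sampling, and the choice of $T$.} Let $P_t$ be the law of a random set $J\subseteq\mathcal N$ that contains each user independently with probability $t$. Define the measures
\[
\nu_0=\int_0^{1/k}P_t\,\frac{dt}t,\qquad\nu_1=\int_{1/k}^1P_t\,\frac{dt}t,\qquad\nu=\nu_0+\nu_1 .
\]
Only the empty set has infinite mass, and all integrands against $\nu_0$ will vanish there. We have $\nu\{J:n\in J\}=1$. The total mass of $\nu_1$ is $h$, and we write $\langle\cdot\rangle$ for the mean under $\nu_1/h$. For a set function $v$ with $v(\emptyset)=0$, integrating the derivative of $t\mapsto\int v\,dP_t$ gives the usual identity for Shapley values:
\begin{equation}\label{eq:shapley}
\sum_n\int\big(v(J)-v(J\setminus\{n\})\big)\,d\nu=v(\mathcal N).
\end{equation}

Take $\tilde L$ with $\delta=1/h$. Let $\vx|_J$ be $\vx$ with the entries outside $J$ set to zero, and put $X_J=\tilde L(\vx|_J)$ and $Z=\tilde L(\vx)$. Define $T(\vo)=0$. For $\vx\ne\vo$, let $T=T(\vx)>0$ be the unique solution of $\langle\phi(X_J/T)\rangle=1/b$. By (\ref{eq:phi}),
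\begin{equation}\label{eq:T}
\langle\phi_T(X_J)\rangle=\frac Tb,\qquad\langle X_J\phi_T(X_J)\rangle\ge\frac{T^2}{2b},\qquad\frac T{bM}\le\langle X_J\rangle\le2T .
\end{equation}
Let $\vx'\le\vx$, with corresponding values $X_J'\le X_J$ and $T'\le T$. If $T'>0$, the bounds on the slope of $\phi$ give
\[
\frac{\langle X_J'\rangle}{2b}\Big(\frac1{T'}-\frac1T\Big)\le\Big\langle\phi\Big(\frac{X_J'}{T'}\Big)-\phi\Big(\frac{X_J'}T\Big)\Big\rangle=\Big\langle\phi\Big(\frac{X_J}T\Big)-\phi\Big(\frac{X_J'}T\Big)\Big\rangle\le\frac MT\langle X_J-X_J'\rangle .
\]
With (\ref{eq:T}), this gives $T-T'=O(\langle X_J-X_J'\rangle)$. The same bound follows directly from (\ref{eq:T}) if $T'=0$. In particular, $T$ is continuous. Let $T_n=T(\vx_{-n})$. Removing user $n$ changes $X_J$ only if $n\in J$, and then by at most $Z$. Hence $T-T_n=O(Z/h)$, and
\begin{equation}\label{eq:stable}
\phi_{T_n}(z)=\phi_T(z)+O(Z/h)\qquad\text{uniformly in }z\text{ and }n.
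\end{equation}

\emph{Step 3: The scheme.} For a constant $\lambda\ge1$, set
\[
\pi_n(\vx)=\tfrac12\big(Z^2-\tilde L(\vx_{-n})^2\big)+\lambda\int\big(\psi_{T_n}(X_J)-\psi_{T_n}(X_{J\setminus\{n\}})\big)\,d\nu .
\]
Since $T_n$ does not depend on $x_n$, this payment is convex in $x_n$. Its derivative is
\[
m_n=Z\,\partial_n\tilde L(\vx)+\lambda\int_{J\ni n}\phi_{T_n}(X_J)\,\partial_n\tilde L(\vx|_J)\,d\nu ,
\]
where a term is zero if the argument of $\tilde L$ is $\vo$. It is non-negative, and it is continuous because $\phi_{T_n}(z)\le Mz$. We use (\ref{eq:stable}), and apply (\ref{eq:shapley}) to both $\psi_T(X_J)$ and $X_J$, to obtain
\[
\textstyle\sum_n\pi_n(\vx)\ge\lambda\big(\psi_T(Z)-O(Z^2/h)\big).
\]
As $\psi_T(Z)\ge Z^2/2\ge K(\vx)$, a choice $\lambda=1+O(1/h)$ makes the scheme cost-recovering.

\emph{Step 4: Efficiency.} Fix $\vy$, and put $Y_J=\tilde L(\vy|_J)\le Y=\tilde L(\vy)$. In an optimal solution of (\ref{eq:K}) for $\vy$, keep only the codes that serve a member of $J$. They deliver $\vy|_J$, and under $P_t$ each code is kept with probability at most $kt$. Since $C_\ell(\theta z)\le\theta C_\ell(z)$ for $\theta\in[0,1]$, we get $\int K(\vy|_J)\,dP_t\le ktK(\vy)$. By the Cauchy--Schwarz inequality,
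\begin{equation}\label{eq:tail}
\int Y_J\,d\nu_0\le(1+\delta)\,Y\int_0^{1/k}\sqrt{kt}\,\frac{dt}t\le4Y .
\end{equation}

Let $\phi_J^-$ and $\phi_J^+$ be the minimum and the maximum of $\phi_{T_n}(X_J)$ over $n$. If $X_J>0$, then $\rho\phi_J^+/\phi_J^-\le2bM\rho\le1$ for large $k$. So (\ref{eq:grad}) gives
\begin{align*}
\sum_{n\in J}\phi_{T_n}(X_J)\,\partial_n\tilde L(\vx|_J)\,(x_n-\rho y_n)&\ge\phi_J^-\,\nabla\tilde L(\vx|_J)\cdot\Big(\vx|_J-\frac{\rho\phi_J^+}{\phi_J^-}\,\vy|_J\Big)\\
&\ge\phi_J^-X_J-\rho\phi_J^+Y_J .
\end{align*}
If $X_J=0$, the first and last expressions are both zero. By (\ref{eq:tail}) and $\phi_J^+\le MZ$, the integral of the last expression against $\nu_0$ is at least $-O(\rho ZY)$. By (\ref{eq:T}) and (\ref{eq:stable}), its integral against $\nu_1$ is at least
\[
\frac{hT^2}{2b}-\frac{\rho hTY}b-O(ZT+\rho ZY).
\]
The first term of $\vm$ contributes at least $Z^2-\rho ZY$ to $\vm\cdot(\vx-\rho\vy)$. Also $K(\vx)\le Z^2/2$ and $K(\vy)\ge Y^2/(2(1+\delta)^2)$. Put $\tau=\sqrt h\,T$ and $\xi=Y/\sqrt h$. Then the left side of (\ref{eq:E}) minus its right side is at least
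\[
\lambda\Big(\frac{\tau^2}{2b}-\frac{b'\tau\xi}b\Big)+\frac{b'\xi^2}{2(1+\delta)^2}+\frac{Z^2}2-O(h^{-1/2})\,Z(\tau+\xi).
\]
As $k\to\infty$, this quadratic form in $(\tau,\xi,Z)$ converges to
\[
\frac{(\tau-b'\xi)^2}{2b}+\frac{b'}2\Big(1-\frac{b'}b\Big)\xi^2+\frac{Z^2}2,
\]
which is positive definite. So (\ref{eq:E}) holds for all $k$ above a threshold that depends only on $b$ and $b'$. Proposition \ref{prop:E}(b) gives $\rho_k\ge b'/\ln k$ for these $k$, and we let $b'\to c^\ast$. \hfill$\blacksquare$

\end{document}
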